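# The Parameterized Complexity of Minimum-Weight Triangulation with Few Convex Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Minimum-Weight Triangulation (MWT), we are given $n$ points in the plane and seek a triangulation of least total edge length. The problem is NP-hard [Mulzer and Rote, J. ACM 2008], and it is FPT in the number of points inside the convex hull [Hoffmann and Okamoto, 2006]. A much smaller parameter is the number $\ell$ of convex layers. For points on $\ell$ nested convex polygons, an $O(n^{3\ell+1})$-time algorithm has been known since 1993 [Anagnostou and Corneil]. Can $\ell$ be removed from the exponent?

We give a negative answer. MWT is W[1]-hard with respect to $\ell$, and an $f(\ell)n^{o(\ell)}$-time algorithm for it would yield an $f(k)n^{o(k)}$-time algorithm for Clique. We also show that MWT of a polygon is W[1]-hard with respect to the number of holes. Our instances consist of tiny clusters of collinear points. Up to lower-order terms, the weight of their triangulations is a quadratic function that we can prescribe. The proof needs no computer assistance.

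## 1 Introduction

Given a finite set $P$ of points in the plane, a *triangulation* of $P$ subdivides its convex hull into triangles whose vertices are exactly the points of $P$. Its *weight* is the total length of its edges. In Minimum-Weight Triangulation (MWT), the input consists of $P$ and a rational number $w$, and we have to decide whether $P$ has a triangulation of weight at most $w$.

MWT is one of the oldest optimization problems in computational geometry, and it appears in the list of open problems of Garey and Johnson [7]. Exact algorithms for it exploit some restriction on the shape of the input. This article concerns the number of *convex layers*: the number of rounds needed to delete $P$ if each round deletes all points on the boundary of the current convex hull.

### 1.1 Background: Earlier Algorithmic Results

**Hardness.** Lloyd [14] showed that it is NP-hard to decide whether a given set of segments contains a triangulation. MWT itself was proved NP-hard three decades later by Mulzer and Rote [18], with gadgets verified by computer.

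**Approximation Algorithms.** Levcopoulos and Krznaric [13] gave a constant-factor approximation. Remy and Steger [19] gave a quasi-polynomial time approximation scheme.

**Exact Algorithms.** Simple polygons can be triangulated optimally in cubic time [8, 10]. Anagnostou and Corneil [2] gave polynomial-time algorithms for points on a fixed number of parallel lines or nested convex polygons. Cheng, Golin and Tsang [4] showed how to complete a known subgraph of the optimum with $h$ components in time $O(n^{h+2})$. Marx and Miltzow [17] developed $n^{O(\sqrt n)}$-time algorithms for triangulation problems based on convex layers.

**Parameterized Complexity.** Hoffmann and Okamoto [9] proved that MWT is FPT in the number of inner points, and Knauer and Spillner [11] made the dependence subexponential. The closest hardness result is due to Alvarez, Bringmann, Curticapean and Ray [1]. They showed that triangulating with a *prescribed set of allowed edges* is W[2]-hard in the number of layers. This does not settle MWT, where every edge is allowed and its cost is fixed by the geometry.

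### 1.2 The Parameterization by Layers and Our Contribution

A point set with two layers can have almost all of its points inside the hull. The following result therefore covers far more inputs than the algorithms for few inner points.

**Proposition 1.1 ([2]).** *A minimum-weight triangulation of $n$ points on $\ell$ nested convex polygons can be found in time $O(n^{3\ell+1})$.*

To our knowledge, it has remained open whether this can be improved to $f(\ell)n^{O(1)}$. Our main result rules this out, and shows that the exponent is optimal up to a constant factor.

**Theorem 1.** *MWT is W[1]-hard parameterized by the number $\ell$ of convex layers. Moreover, it cannot be solved in time $f(\ell)n^{o(\ell)}$ for any computable $f$, unless Clique can be solved in time $f'(k)n^{o(k)}$ for some computable $f'$.*

The same construction shows that the number of components cannot be removed from the exponent in [4].

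**Theorem 2.** *MWT of a polygon with holes is W[1]-hard parameterized by the number of holes, even if every hole is a triangle with additional vertices on one side.*

Three remarks qualify these statements. First, our instances lie on a number of lines bounded in terms of $k$, so MWT is also W[1]-hard in the number of lines needed to cover the input. Second, the optimum differs from the threshold $w$ by at least $1$, so the hardness does not come from comparing sums of square roots. Third, our layers are convex but not strictly convex, and collinear points are essential to the proof of Theorem 1. We do not settle the case of few layers in general position, or that of few parallel lines.

### 1.3 Our Methods

The proof has four components.

The first (Section 3.1) estimates the optimum for point sets made of tiny collinear clusters. Each gap between consecutive points of a cluster needs a triangle on either side, with an apex far away. If the clusters have many points, these triangles dominate the weight. We arrange that every cluster has exactly two nearest choices of apex on one side. A *variable* cluster splits into two fans, and the point at which it splits is its value. A *coupler* cluster uses the splitting points of two variables as apexes, and so contributes a multiple of the product of their values. Dense chains that force many long edges also underlie the lower bounds for greedy triangulation [12, 15].

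The second component (Section 3.2) reduces Clique to minimizing a function with products along the edges of a subdivided grid and arbitrary one-variable terms. It follows the pattern of Marx's Grid Tiling [16].

The third (Section 3.3) chooses the density of points in each cluster so that the weight reproduces this function.

The fourth (Section 4) places the clusters on $O(k)$ layers. We bend the grid along a parabola, so that each of its rows is convex. Couplers placed along the bent edges give only negative products, which would make the function submodular. Positive products come from couplers placed at centers of curvature.

## 2 Preliminaries

**Triangulations.** Two segments *cross* if their relative interiors meet. Formally, a triangulation of $P$ is a maximal set of pairwise non-crossing segments, called edges, that have their endpoints in $P$ and contain no other point of $P$. It has at most $3|P|$ edges. An edge borders at most two triangles. It borders one on each side if $P$ has points strictly on both sides of its line. We write $\mathrm{mwt}(P)$ for the minimum weight of a triangulation.

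**Convex Layers.** We bound the number of layers as follows.

**Observation 2.1.** *Let $P=P_1\cup\dots\cup P_d$. Suppose that every point of $P_i$ lies on the boundary of a closed half-plane containing $P_i\cup\dots\cup P_d$. Then $P$ has at most $d$ convex layers.*

Indeed, by induction, no point of $P_i$ survives round $i$.

**Parameterized Complexity.** We use the terminology of [5]. Clique is W[1]-hard in the solution size $k$ [6]. Under the Exponential Time Hypothesis it has no $f(k)n^{o(k)}$-time algorithm [3].

## 3 Hardness for Convex Layers

We first describe arrangements of clusters, called scenes, and estimate the weight of their triangulations. We then reduce Clique to an intermediate problem, and that problem to MWT. The scene needed for the last step is constructed in Section 4.

### 3.1 Structural Claims on Scenes

**Definition 3.1.** A *scene* is a finite set of rational points, called *sites*, with no three collinear. Each site is a *variable*, a *coupler* or an *anchor*. Variables and couplers are *active*.

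Each active site $z$ has a rational unit vector $t_z$. The line $L_z$ through $z$ with direction $t_z$ contains no other site, and one of its open sides is called the *front* of $z$. For a site $y\ne z$, put
$$g(z,y)=\frac{\langle t_z,\,y-z\rangle}{|y-z|}\in(-1,1).$$
We require the following.

- **(S1)** Exactly two of the sites in front of $z$ are nearest to $z$. These are its *targets* $z^-,z^+$, named so that $g(z,z^-)<g(z,z^+)$. The targets of a variable are anchors, and those of a coupler are variables. Every variable is a target of some coupler.
- **(S2)** Exactly one of the sites behind $z$ is nearest to $z$, and it is an anchor $b_z$.
- **(S3)** If $v$ is a target of a coupler $c$, then $c$ is in front of $v$, $g(v,v^-)<g(v,c)<g(v,v^+)$, and $g(v,c)\ne0$.
- **(S4)** No two *spokes* cross, where the spokes are the segments from each active $z$ to $z^-$, $z^+$ and $b_z$.

Let $\rho_z$ be the distance from $z$ to its targets, and let $\gamma_z=g(z,z^+)-g(z,z^-)\in(0,2)$.

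The *link graph* of a scene has the variables as vertices. Each coupler $c$ contributes an edge between its targets $u,v$, and the *sign* of this edge is the sign of $g(u,c)g(v,c)$.

A scene has *depth* at most $d$ if its sites can be divided into classes $1,\dots,d$ with the following property. Each site $z$ lies on a line that has all other sites of the same or later classes strictly on one side. If $z$ is active, this line must be $L_z$.

Fix a scene. From now on, constants in $O(\cdot)$ and thresholds for "sufficiently small" depend only on the scene, and can be computed from it. Let $R$ be the least integer with $\gamma_cR\ge4$ for all couplers $c$.

**Realizations.** Choose $\varepsilon>0$ and, for each active $z$, a finite set $T_z\subseteq[-R-1,R+1]$ with at least two elements. Write $z(\tau)=z+\varepsilon\tau t_z$. The *cluster* of $z$ is $\{z(\tau):\tau\in T_z\}$. The cluster of an anchor is the anchor itself. The union $P$ of all clusters is a *realization* of the scene. Observation 2.1 immediately gives the following.

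**Observation 3.2.** *For sufficiently small $\varepsilon$, a realization of a scene of depth at most $d$ has at most $d$ convex layers.*

For consecutive $\tau<\tau'$ in $T_z$, the segment $z(\tau)z(\tau')$ is a *piece* of $z$. Its *position* is $s=(\tau+\tau')/2$, and its *width* is $\tau'-\tau$. Let $N$ be the total number of pieces.

An *assignment* $a$ chooses $a_v\in T_v$ for every variable $v$. It gives each piece a *price*, which depends on the position $s$ of the piece:

- A piece of a variable $v$ has price $-g(v,v^-)s$ if $s<a_v$, and $-g(v,v^+)s$ if $s>a_v$.
- A piece of a coupler $c$ has price
$$\pi_c(s)=\min_{v\in\{c^-,c^+\}}\bigl(-g(c,v)s-g(v,c)a_v\bigr).$$

Let $E(a)$ be the sum of all prices. Let $\Omega$ be the sum of $\rho_z+|z(s)-b_z|$ over all pieces, where $z$ is the site and $s$ the position of the piece. The prices are the first-order terms in the expansions
$$
\begin{aligned}
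|v(s)-v^\pm|&=\rho_v-\varepsilon\,g(v,v^\pm)s+O(\varepsilon^2),\\
|c(s)-v(\tau)|&=\rho_c-\varepsilon\bigl(g(c,v)s+g(v,c)\tau\bigr)+O(\varepsilon^2),
\end{aligned}\tag{1}
$$
where, in the second line, $v$ is a target of $c$. The goal of this subsection is the following estimate.

**Lemma 3.3.** *Suppose that $\varepsilon$ and $N\varepsilon^3$ are sufficiently small, and that every piece of a variable has width at most $\varepsilon^2$. Then*
$$\mathrm{mwt}(P)=\Omega+\varepsilon\min_aE(a)+O(1+N\varepsilon^2).$$

We first determine when two segments leaving a cluster cross. We then prove the two inequalities separately, under the hypotheses of Lemma 3.3.

**Lemma 3.4.** *Let $y,y'$ be sites in front of an active site $z$, with $g(z,y)<g(z,y')$. Let $q,q'$ be points of their respective clusters, and let $\tau,\tau'\in T_z$. Then $z(\tau)q$ and $z(\tau')q'$ cross if and only if $\tau>\tau'$.*

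*Proof.* Measure height from $L_z$ towards the front. A ray whose unit direction has component $g$ along $t_z$ advances by $g/\sqrt{1-g^2}$ in direction $t_z$ per unit of height. This rate increases with $g$. So, for small $\varepsilon$, the rate of the second segment exceeds that of the first by at least a positive constant.

If $\tau\le\tau'$, the segments diverge. If $\tau>\tau'$, they meet at height $O(\varepsilon)$, which is less than the heights of $q$ and $q'$. ∎

**Lemma 3.5.** *For every triangulation of $P$, there is an assignment $a$ such that the triangulation has weight at least $\Omega+\varepsilon E(a)-O(N\varepsilon^2)$.*

*Proof.* No edge crosses a piece of $z$. Such an edge would have to join the clusters of two other sites, which is impossible for small $\varepsilon$ because no three sites are collinear. By maximality, every piece is an edge.

By (S1) and (S2), each piece borders a *front triangle* and a *back triangle*. These $2N$ triangles are distinct, since two pieces with a common endpoint are collinear. The weight is at least half the sum of their perimeters. Half the perimeter of a triangle is at least the distance from the midpoint of its base to its apex. It therefore suffices to bound the sum of these $2N$ distances.

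For a back triangle, the distance is at least $|z(s)-b_z|$ by (S2).

Call a piece *stray* if the apex of its front triangle is not in the cluster of a target. By (S1), there is a constant $\kappa>0$ such that, under every assignment, the front distance of a stray piece is at least
$$\rho_z+\varepsilon\cdot(\text{its price})+\kappa.\tag{2}$$

We now define $a$. Let $v$ be a variable. Call $\tau\in T_v$ *visited* if $v(\tau)$ is the front apex of a piece of a coupler that has $v$ as a target. By (S3) and Lemma 3.4, no piece of $v$ before a visited $\tau$ has front apex $v^+$. Likewise, no piece after it has front apex $v^-$.

If some value is visited, let $a_v$ and $a_v^*$ be the smallest and largest visited values. Otherwise, note that by Lemma 3.4 no piece with front apex $v^+$ precedes one with front apex $v^-$. In this case choose $a_v=a_v^*\in T_v$ after all pieces with front apex $v^-$ and before all those with front apex $v^+$.

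In both cases, the following hold.

- A non-stray piece of $v$ has front apex $v^-$ if it lies before $a_v$, and $v^+$ otherwise. By (1), its front distance is $\rho_v+\varepsilon\cdot(\text{its price})+O(\varepsilon^2)$.
- A non-stray piece of a coupler $c$ has a front apex $v(\tau)$ with $a_v\le\tau\le a_v^*$. By (1), its front distance is at least $\rho_c+\varepsilon\cdot(\text{its price})-\varepsilon(a_v^*-a_v)-O(\varepsilon^2)$.
- All pieces of $v$ between $a_v$ and $a_v^*$ are stray, and there are at least $(a_v^*-a_v)/\varepsilon^2$ of them.

Summing these bounds and (2), the weight is at least
$$\Omega+\varepsilon E(a)-O(N\varepsilon^2)+(\kappa\varepsilon^{-2}-N\varepsilon)\sum_v(a_v^*-a_v).$$
The last term is non-negative once $N\varepsilon^3\le\kappa$. ∎

**Lemma 3.6.** *For every assignment $a$, some triangulation of $P$ has weight $\Omega+\varepsilon E(a)+O(1+N\varepsilon^2)$.*

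*Proof.* For a coupler $c$, the option $c^-$ in the definition of $\pi_c(s)$, minus the option $c^+$, is an increasing function of $s$. Hence there is $a_c\in T_c$ such that $c^-$ attains the minimum for the pieces before $a_c$, and $c^+$ for those after it.

Draw all pieces. For every active $z$, also draw three fans:

- join all points of its cluster to $b_z$;
- join the points $z(\tau)$ with $\tau\le a_z$ to $z^-$;
- join the points $z(\tau)$ with $\tau\ge a_z$ to $z^+$.

Here, when a target is a variable $v$, we use the point $v(a_v)$.

Each fan lies within $O(\varepsilon)$ of its spoke and is transversal to the clusters at its ends. So it crosses no piece, and its edges contain no further point of $P$. By (S4), fans along spokes without a common site are disjoint. Fans that meet at an anchor share only that endpoint. Fans that meet at an active site are either separated by its line, or are non-crossing by (S3) and Lemma 3.4.

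We have drawn at least $3N$ pairwise non-crossing edges, and $|P|=N+O(1)$. Completing them to a triangulation therefore adds $O(1)$ edges, each of length $O(1)$.

The pieces have total length $O(\varepsilon)$. In each fan, match every piece to the edge at its first endpoint; one edge of the fan is left over. The length of a matched edge differs from the distance between the apex and the midpoint of the piece by at most the length of the piece. The claimed weight now follows from (1). ∎

Lemmas 3.5 and 3.6 prove Lemma 3.3.

### 3.2 Reduction to Signed Quadratic Minimization

**Problem Definition.** Let $H$ be a graph in which every edge has a sign. An instance of Signed Quadratic Minimization on $H$ consists of an integer $B\ge1$, given in unary, and a function
$$\Phi(a)=\sum_{uv\in E(H)}J_{uv}a_ua_v+\sum_{v\in V(H)}U_v(a_v),\qquad a\in[1,2]^{V(H)}.$$
Each $J_{uv}$ is rational, satisfies $|J_{uv}|\le B$, and is either zero or has the sign of $uv$. Each $U_v$ is a $B$-Lipschitz, piecewise quadratic function, given explicitly by rational data. The instance is a Yes-instance if $\min\Phi\le0$, and a No-instance if $\min\Phi\ge1$. We are promised that one of these holds.

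A *wiring* of a signed graph is obtained by replacing each edge by a path. One *designated* edge of the path keeps the original sign, and all its other edges are negative.

**Reduction.** Let $(G,k)$ be an instance of Clique, where $V(G)=\{0,\dots,W-1\}$ and $G$ has at least one edge. Divide the $3k\times3k$ grid into blocks of size $3\times3$. In each block, name seven of the vertices as follows:
$$\begin{matrix}\cdot&y'&r'\\ x&z&x'\\ r&y&\cdot\end{matrix}$$
Let $\Gamma_k$ be this grid, with the edges $ry$ and $r'y'$ of every block positive and all other edges negative.

Each vertex receives a real value in $[-W^2,W^2]$, which we denote by the name of the vertex. Let $Q$ be the sum of the following non-negative terms.

1. For each block,
$$(z-x-y)^2+(r-x+y)^2+(z-x'-y')^2+(r'-x'+y')^2.$$
2. For horizontally consecutive blocks, the squared difference between $x'$ of the left block and $x$ of the right block. For vertically consecutive blocks, the squared difference between $y'$ of the lower block and $y$ of the upper block.
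3. For each block, the distances of $x$ and $x'$ from $\{0,W,\dots,(W-1)W\}$, and the distances of $y$ and $y'$ from $\{0,\dots,W-1\}$.
4. For the block in column $i$ and row $j$, the distance of $z$ from $Z_{ij}$. Here $Z_{ii}=\{Wp+p:p\in V(G)\}$, and $Z_{ij}=\{Wp+q:pq\in E(G)\}$ for $i\ne j$.

The products $xy$ and $x'y'$ cancel in the first item. Thus products of distinct values occur only along edges of $\Gamma_k$, with coefficient $\pm2$ and with the sign of the edge.

Let $H$ be a wiring of $\Gamma_k$, and let $\Lambda=200\,|E(H)|\,W^4$. Give every vertex $v$ of $H$ a value $\xi_v\in[-W^2,W^2]$. Obtain $Q'$ from $Q$ by two changes:

- Replace the product along each grid edge by the product along its designated edge, with the same coefficient.
- Add $\Lambda(\xi_u-\xi_v)^2$ for every non-designated edge $uv$.

Finally, let $\Phi$ be $200\,Q'$ after the substitution $\xi_v=W^2(2a_v-3)$. The signs of its products agree with $H$. The function can be computed in polynomial time, and $B$ can be taken polynomial in $W$ and $|E(H)|$.

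**Correctness.**

**Lemma 3.7.** *If $G$ has a clique of size $k$, then $\min\Phi\le0$. Otherwise $\min\Phi\ge1$.*

*Proof.* **Forward Direction.** Let $p_1,\dots,p_k$ form a clique. In the block in column $i$ and row $j$, set
$$x=x'=Wp_j,\qquad y=y'=p_i,\qquad z=x+y,\qquad r=r'=x-y.$$
Then $Q=0$. On each path of $H$, copy the values of its two ends up to the designated edge. This gives $Q'=0$.

**Reverse Direction.** Suppose that $Q<1/100$ at some point. Round $x,x',y,y',z$ in every block to the nearest elements of the sets in items 3 and 4. Each value moves by less than $1/100$. Before rounding, each squared linear form has absolute value less than $1/10$. The rounded values are integers, so they satisfy $z=x+y=x'+y'$ and the equalities corresponding to item 2.

Base-$W$ expansions are unique, so $x=x'$ and $y=y'$. Hence all blocks of row $j$ have a common value $x=Wp_j$, and all blocks of column $i$ have a common value $y=q_i$. The diagonal blocks give $p_i=q_i$. The other blocks show that $p_1,\dots,p_k$ form a clique.

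Thus, if $G$ has no clique of size $k$, then $Q\ge1/100$ everywhere. For a non-designated edge $e$, let $\Delta_e$ be the absolute difference of the values at its ends. Moving a product to its designated edge changes that term by at most $2W^2\sum\Delta_e$, where the sum is over the non-designated edges of the path. Therefore
$$Q'\ \ge\ Q+\sum_e\bigl(\Lambda\Delta_e^2-2W^2\Delta_e\bigr)\ \ge\ \frac1{100}-\frac{|E(H)|\,W^4}{\Lambda}=\frac1{200}.$$
So $\Phi\ge1$ everywhere. ∎

### 3.3 Reduction to Minimum-Weight Triangulation

Fix a scene with link graph $H$, and an instance $(\Phi,B)$ of Signed Quadratic Minimization on $H$.

Reversing $t_v$ flips the signs of the edges at $v$. Replacing $a_v$ by $3-a_v$ does the same to the coefficients of $\Phi$, and increases $B$ by at most a constant factor. We may therefore assume that each variable $v$ is a target of a coupler $c(v)$ with $g(v,c(v))>0$.

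We build a realization with $\varepsilon=1/K$. It depends on two integers, $M$ and $K$, which are fixed below.

**Points of the couplers.** Let $c$ be a coupler, with targets $u=c^-$ and $v=c^+$. Put
$$D=g(u,c)a_u-g(v,c)a_v,$$
so that $|D|\le4\le\gamma_cR$ for $a_u,a_v\in[1,2]$. In $\pi_c(s)$, the option $u$ minus the option $v$ equals $\gamma_cs-D$. So $u$ attains the minimum for $s\le-R$, and $v$ attains it for $s\ge R$. Using $\min(p,q)=(p+q-|p-q|)/2$, we obtain
$$\int_{-R}^{R}\pi_c(s)\,ds=-R\bigl(g(u,c)a_u+g(v,c)a_v\bigr)-\frac{\gamma_cR^2}{2}-\frac{D^2}{2\gamma_c}.\tag{3}$$
The coefficient of $a_ua_v$ in (3) is $g(u,c)g(v,c)/\gamma_c$.

Define a density $\mu_c$ on three intervals:

- On $[-R,R]$, it is $\gamma_cJ_{uv}/\bigl(g(u,c)g(v,c)\bigr)$. This is non-negative by the definition of the signs.
- On $[-R-1,-R]$, it is $M$ if $c=c(u)$, and $0$ otherwise.
- On $[R,R+1]$, it is $M$ if $c=c(v)$, and $0$ otherwise.

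To obtain $T_c$, cut each of these intervals, of length $\lambda$ and density $\mu$, into $\max(1,\lceil K^2\mu\lambda\rceil)$ equal parts.

By (3), there are quadratic polynomials $V_v$, independent of $M$ and with coefficients $O(B)$, such that
$$\sum_c\int\mu_c\pi_c=\sum_{uv}J_{uv}a_ua_v+\sum_v\bigl(V_v(a_v)-M\,g(v,c(v))\,a_v\bigr)+\text{const}.\tag{4}$$
Here and below, "const" denotes a quantity that does not depend on $a$.

**Points of the variables.** For each variable $v$, let
$$F_v(\tau)=U_v(\tau)-V_v(\tau)+M\,g(v,c(v))\,\tau.$$
Choose $M=O(B)$ so large that every $F_v$ has slope at least $8$ throughout $[1,2]$. Its slope is then also $O(B)$.

To obtain $T_v$, first cut $[1,2]$ into $K$ *cells* of length $\varepsilon$. Then cut each cell $[\tau,\tau+\varepsilon]$ into $n_\tau$ equal parts, where $n_\tau$ is an integer within distance $1$ of
$$\frac{K^2\bigl(F_v(\tau+\varepsilon)-F_v(\tau)\bigr)}{\gamma_v\,(\tau+\varepsilon/2)}.$$
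This quantity is at least $2K$, so $K\le n_\tau=O(BK)$. Thus the pieces of variables have width at most $\varepsilon^2$, and $N=O(BK^2)$.

**Correctness.**

**Lemma 3.8.** *Every assignment $a$ satisfies $E(a)=K^2\Phi(a)+C+O(BK)$, where $C=E(\mathbf 1)-K^2\Phi(\mathbf 1)$ and $\mathbf 1$ is the all-ones assignment.*

*Proof.* The function $\pi_c$ is $1$-Lipschitz and bounded by $O(1)$. So the prices of the pieces of a coupler $c$ sum to $K^2\int\mu_c\pi_c+O(1)$.

The prices of the pieces of a variable $v$ sum to
$$\text{const}+\gamma_v\sum_{s<a_v}s,$$
where $s$ ranges over the positions of these pieces. A cell lying entirely before $a_v$ contributes
$$\gamma_vn_\tau(\tau+\varepsilon/2)=K^2\bigl(F_v(\tau+\varepsilon)-F_v(\tau)\bigr)+O(1).$$
At most one cell is partly before $a_v$. It contributes $O(BK)$, and $K^2F_v$ varies by $O(BK)$ on it. Hence the prices of $v$ sum to $\text{const}+K^2F_v(a_v)+O(BK)$.

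Adding these sums and using (4) gives $E(a)=K^2\Phi(a)+\text{const}+O(BK)$. Evaluating at $\mathbf 1$ determines the constant up to $O(BK)$. ∎

Restricting each $a_v$ to $T_v$ changes the minimum of $\Phi$ by $O(B\varepsilon^2)$. Take $K$ to be a sufficiently large constant multiple of $B$. Then $\varepsilon$ and $N\varepsilon^3=O(B/K)$ are small, and Lemmas 3.3 and 3.8 give
$$\mathrm{mwt}(P)=\Omega+\varepsilon C+K\min\Phi+O(B).\tag{5}$$

Let $w$ be a rational number within distance $1$ of $\Omega+\varepsilon C+K/2$. For a large enough ratio $K/B$, equation (5) yields $\mathrm{mwt}(P)\le w-1$ for Yes-instances and $\mathrm{mwt}(P)\ge w+1$ for No-instances.

The set $P$ has $O(B^3)$ rational points. Both $P$ and $w$ can be computed in polynomial time, since this requires only arithmetic with fixed algebraic constants and approximations of square roots.

It remains to supply the scene. The next lemma is proved in Section 4.

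**Lemma 3.9.** *Given $m\ge2$ and signs for the edges of the $m\times m$ grid, one can compute a scene of depth at most $64m$ whose link graph is a wiring of this signed grid.*

**Proof of Theorem 1.** Given $(G,k)$, apply Lemma 3.9 to $\Gamma_k$. The resulting scene depends only on $k$. Construct $\Phi$ on its link graph as in Section 3.2, and then construct $(P,w)$ as above.

The time taken and the size of the output are at most $f(k)W^{O(1)}$ for a computable $f$. By Lemma 3.7 and (5), $\mathrm{mwt}(P)\le w$ if and only if $G$ has a clique of size $k$. By Observation 3.2, $P$ has at most $192k$ convex layers. Both assertions follow. ∎

## 4 Construction of Scenes of Small Depth

In this section we prove Lemma 3.9. We first bend the grid, then place the variables and couplers, and finally add the anchors. The small parameters $r,d,d',\beta,\delta$ are chosen in this order, each sufficiently small in terms of $m$ and the preceding ones.

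**Bending the grid.** Place vertex $(i,j)$ of the grid, $1\le i,j\le m$, at $(2(i-j),2(i+j))$, and draw the edges straight. Call the vertices and the midpoints of the edges *corners*, and call the half-edges *legs*.

The two coordinates of a corner are integers of the same parity. The second one is its *level*. A leg joins a *bottom end* $(x,y)$ to a *top end* $(x\pm1,y+1)$, and we say that it belongs to *band* $y$. Here $4\le y\le4m-1$.

Let $\varphi$ be the piecewise linear function that agrees with $x^2$ at the integers. Apply the homeomorphism
$$\Psi(x,y)=\Bigl(x,\ \frac{2\varphi(x)+y}{16m}\Bigr).$$
It preserves vertical order and maps legs to segments. We keep the names of all objects. A leg over $[x,x+1]$ now has slope $(4x+2\pm1)/(16m)$.

For a corner $q$ with abscissa $x$, let $L_q$ be the line through $q$ with slope $4x/(16m)$. All these slopes lie in $(-\frac12,\frac12)$. Let $D_y$ be the union of the legs in bands $y$ and higher.

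**Lemma 4.1.** *Let $q$ be a corner of level $y+1$.*

1. *The set $D_y\setminus\{q\}$ lies strictly above $L_q$.*
2. *If $s$ is a leg with top end $q$, then $D_y\setminus s$ lies strictly above the line of $s$.*

*Proof.* Work in the coordinates before applying $\Psi$, and let $q=(x_0,y+1)$. We claim that $D_y$ lies on or above the graph of $x\mapsto y+1-|x-x_0|$. This is clear where $|x-x_0|\ge1$. Elsewhere, each point of $D_y$ is on a leg with an end of abscissa $x_0$ and level at least $y$. By parity, that level is at least $y+1$, which proves the claim.

The preimage of a non-vertical line is the graph of a piecewise linear function whose slope drops by $4$ at every integer. For $L_q$, the slopes next to $q$ are $2$ and $-2$. For a leg reaching $q$ from the left, the slope is $1$ along the leg, at least $5$ further left, and at most $-3$ to the right. A leg reaching $q$ from the right is symmetric.

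So these preimages lie strictly below the graph of $y+1-|x-x_0|$, except at $q$ and along $s$, respectively. ∎

**Placing variables and couplers.** We call the future variables and couplers *nodes*. Every node gets a line, and every coupler gets two variables as its *ends*. There are two kinds of couplers.

*Focal couplers.* Let $q$ be the midpoint of a grid edge. By Lemma 4.1, its two legs form an angle of less than $180^\circ$ that opens upwards. Inscribe a disk of radius $r$ in this angle. Its center is a *focal coupler*, and the two points of tangency are its ends.

Delete the parts of the two legs between $q$ and the points of tangency. The line of the coupler is parallel to $L_q$, so both ends are strictly below it.

*Flat couplers.* Every grid vertex $q$ is a variable, with line $L_q$. Subdivide what remains of each leg by further variables. If the bottom end of the leg is a grid vertex, the part at that end has length $d$ and is called *long*. All other parts have length at most $d'$ and are called *short*.

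The midpoint of each part is a *flat coupler*, whose ends are the endpoints of the part. Every node on a leg, other than a grid vertex, receives the line of that leg.

The *half-disk* of a coupler is the closed half-disk that is centered at it, bounded by its line, and has both ends on its boundary. It lies above the line for a flat coupler, and below the line for a focal one.

**Lemma 4.2.** *The half-disk of a coupler contains no node other than the coupler and its ends.*

*Proof.* For small $r$, the inscribed disks are pairwise disjoint and meet the legs only at their points of tangency. This settles the focal couplers. Moreover, for small $d$ and $d'$, no half-disk of a flat coupler contains a focal coupler.

Consider a flat coupler on a leg $s$. On $s$ itself, its half-disk contains only its own part. The half-disk meets no leg disjoint from $s$, again because $d$ and $d'$ are small. So let $s'$ be another leg that shares a grid vertex $q$ with $s$.

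Suppose that $s$ and $s'$ leave $q$ on opposite sides, one to the left and one to the right. Then they form an obtuse angle, so no disk whose diameter is contained in $s$ meets $s'\setminus\{q\}$.

Otherwise, one of the two legs lies above the other. The upper one has $q$ as its bottom end, and so begins with a long part. There are three cases.

- If $s$ is the upper leg and the part is long, then $s'\setminus\{q\}$ is below the line of the coupler.
- If $s$ is the upper leg and the part is short, then the part is at distance at least $d$ from $q$.
- If $s$ is the lower leg, then all its parts at or near $q$ are short, and all nodes of $s'$ other than $q$ are at distance at least $d/2$ from $q$.

In the last two cases, the part is separated from the nodes of $s'\setminus\{q\}$ by a positive distance that does not depend on $d'$. Taking $d'$ small completes the proof. ∎

**Making the legs strictly convex.** Replace each shortened leg by a circular arc that has the same endpoints, lies below the leg, and meets it at angle $\beta$. Move the variables of the leg vertically onto the arc. Except at grid vertices, give them the tangents of the arc as their lines. Move each flat coupler to the midpoint of the chord between its ends, and give it the line of that chord.

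At the two ends of a focal coupler, the lines have turned by $\beta$ in mirror-symmetric directions. Their normals therefore still meet at a point equidistant from the two ends. Move the coupler to this point, keeping the direction of its line.

For small $\beta$, Lemma 4.2 remains true, and the segments from couplers to their ends still meet only at common endpoints. In addition, every coupler is now strictly above the lines of both its ends.

**Lemma 4.3.** *The nodes can be given at most $16m$ ranks so that, for each node $z$, all other nodes of equal or higher rank lie strictly above the line of $z$.*

*Proof.* We assign ranks in stages $y=4,\dots,4m-1$. Stage $y$ uses four consecutive ranks, for the following groups in this order:

1. the grid vertices of level at most $y+1$ that have no rank yet;
2. the remaining variables on legs of band $y$;
3. the flat couplers on legs of band $y$;
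4. the focal couplers whose corner has level $y$.

Consider first the configuration with straight legs. A node of stage $y$ or later either lies in $D_y$, or is a focal coupler within $O(r)$ of a corner in $D_y$. Let $z$ be a node of stage $y$.

If $z$ is in group 1, the claim follows from Lemma 4.1(1), since $r$ is small.

If $z$ is in group 4, let $q$ be its corner. Every other node of equal or higher rank lies in $D_{y+1}$, or within $O(r)$ of a corner in $D_y\setminus\{q\}$. These corners and $D_{y+1}$ form a compact set strictly above $L_q$, by Lemma 4.1(1). The line of $z$ tends to $L_q$ as $r\to0$, so the claim follows.

Finally, let $z$ be in group 2 or 3, on a leg $s$. Lemma 4.1(2) handles all nodes except those on $s$ and the focal coupler at the end of $s$. That coupler is at distance $r$ above the line of $s$.

All these strict relations survive for small $\beta$, so only the nodes of $s$ remain. If $z$ is a variable, its line is tangent to the arc, and all other nodes of $s$ are strictly above it. If $z$ is a flat coupler, the only nodes of $s$ with equal or higher rank are the other flat couplers. By strict convexity, they are strictly above the line of $z$. ∎

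**Adding anchors.** For each variable $v$, let $t_v$ be the unit vector along its line that points to the right, and let its front be the upper side. The front of a coupler is the side containing its half-disk.

Place two anchors at $v\pm\delta t_v$. For small $\delta$, they lie outside the half-disk of every coupler:

- If $v$ is not an end of the coupler, this follows from Lemma 4.2.
- If $v$ is an end of a focal coupler, the line of $v$ is tangent to its disk.
- If $v$ is an end of a flat coupler, one anchor is strictly below the line of the coupler. The other forms an obtuse angle at $v$ with the coupler, and so is outside its disk.

The segments from $v$ to these anchors cross no earlier segment. No other point placed so far is within distance $\delta$ of $v$.

We now make five adjustments. Each is so small that all strict relations established before it are preserved.

1. Rotate the two anchors of each variable $v$ upwards about $v$, by different angles. They become the targets of $v$, and every coupler with end $v$ lies angularly between them.

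2. Move each flat coupler, with its line, downwards along the perpendicular bisector of its ends. Now the ends of every coupler are strictly in front of it, and are its targets.

3. Rotate the line of each end $v$ of a focal coupler $c$ about $v$. We had $g(v,c)=0$, so we can give it either sign. We choose the signs so that the edge of $c$ gets the sign of the corresponding grid edge. The edge of a flat coupler $c$ is negative, because $g(v,c)$ is positive at its left end and negative at its right end.

4. Add an anchor $b_z$ just behind each node $z$, on the normal of its line. This gives (S2), and the new spoke crosses nothing. The anchor is outside every half-disk. Indeed, if $z$ is an end of a coupler $c$, then $c$ is in front of $z$, so $b_z$ is farther from $c$ than $z$ is.

5. Make the sites rational, with no three collinear. The only equations to maintain are those placing an active site at equal distance from its two targets.
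   - First choose the variables generically, so that the bisectors of the couplers' ends are distinct and contain no variable.
   - Then choose each coupler on its bisector, avoiding the other bisectors and all lines through two earlier sites.
   - Then choose the anchors, again avoiding such lines. The second target of a variable is chosen on the circle about that variable through the first target. Rational points are dense on this circle.
   - Finally, choose rational unit vectors $t_z$ so that $L_z$ contains no other site.

The result satisfies (S1)–(S4). Its link graph is a wiring of the signed grid, with the focal couplers as designated edges.

**Proof of Lemma 3.9.** It remains to bound the depth. Each node $z$ forms a group with its at most three anchors. The sites of this group have distinct signed distances from $L_z$, and we number them from the lowest to the highest.

Order all sites first by the rank of their node and then by this number. This gives at most $64m$ classes. Through a site in the group of $z$, draw the line parallel to $L_z$. The later sites of the same group are strictly above it. So are all sites of other groups of equal or higher rank, by Lemma 4.3 and the smallness of $\delta$ and the adjustments.

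Thus the required scene exists. Its properties are decidable for a given set of rational data, so it can be found by exhaustive search. ∎

## 5 Extension to Polygons with Holes

We now adapt the reduction to polygonal domains. The weight of a triangulation of such a domain includes its boundary edges.

**Proof of Theorem 2.** Start with the scene used for Theorem 1. For each variable $v$ and each target $p$ of $v$, add two anchors very close to $p$ in the half-plane $\{q:\langle q-p,p-v\rangle>0\}$. With $p$, they span a *small triangle* that meets the spokes only at $p$. Also add three distant anchors whose triangle contains all other sites.

If the new anchors are rational and generic, we still have a scene with the same link graph. Construct its realization $P$ as in Section 3.3.

Let $\Pi$ be the outer triangle with two kinds of holes removed:

- the small triangles;
- for each active $z$, the convex hull of $b_z$ and the cluster of $z$.

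For small $\varepsilon$, these holes are pairwise disjoint triangles. Their number depends only on $k$, and the vertex set of $\Pi$ is $P$.

Each hole has exactly one triangulation, which for the second kind is the fan from $b_z$. Let $w_0$ be the total length of the edges of these fans that lie inside the holes. Every triangulation of $\Pi$ extends to a triangulation of $P$ by adding these edges. So the lower bound of Lemma 3.5 applies to $\Pi$, after subtracting $w_0$.

Conversely, the edges drawn in the proof of Lemma 3.6 include these fans and all pieces, and cross no side of a small triangle. We may add the sides of the small triangles before completing the triangulation, since they are among the $O(1)$ additional edges. So the upper bound applies as well.

Hence the minimum weight of a triangulation of $\Pi$ equals the right-hand side of (5) minus $w_0$. Approximating $w_0$ to within a constant and shifting the threshold completes the reduction. ∎

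## References

1. V. Alvarez, K. Bringmann, R. Curticapean and S. Ray. Counting triangulations and other crossing-free structures via onion layers. *Discrete & Computational Geometry* 53, 2015.
2. E. Anagnostou and D. Corneil. Polynomial-time instances of the minimum weight triangulation problem. *Computational Geometry* 3, 1993.
3. J. Chen, X. Huang, I. A. Kanj and G. Xia. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences* 72, 2006.
4. S.-W. Cheng, M. J. Golin and J. C. F. Tsang. Expected case analysis of β-skeletons with applications to the construction of minimum-weight triangulations. *CCCG*, 1995.
5. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
6. R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science* 141, 1995.
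7. M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
8. P. D. Gilbert. *New results in planar triangulations*. Report R-850, Coordinated Science Laboratory, University of Illinois, 1979.
9. M. Hoffmann and Y. Okamoto. The minimum weight triangulation problem with few inner points. *Computational Geometry* 34, 2006.
10. G. T. Klincsek. Minimal triangulations of polygonal domains. *Annals of Discrete Mathematics* 9, 1980.
11. C. Knauer and A. Spillner. A fixed-parameter algorithm for the minimum weight triangulation problem based on small graph separators. *WG*, 2006.
12. C. Levcopoulos. An Ω(√n) lower bound for the nonoptimality of the greedy triangulation. *Information Processing Letters* 25, 1987.
13. C. Levcopoulos and D. Krznaric. Quasi-greedy triangulations approximating the minimum weight triangulation. *Journal of Algorithms* 27, 1998.
14. E. L. Lloyd. On triangulations of a set of points in the plane. *FOCS*, 1977.
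15. G. K. Manacher and A. L. Zobrist. Neither the greedy nor the Delaunay triangulation of a planar point set approximates the optimal triangulation. *Information Processing Letters* 9, 1979.
16. D. Marx. On the optimality of planar and geometric approximation schemes. *FOCS*, 2007.
17. D. Marx and T. Miltzow. Peeling and nibbling the cactus: Subexponential-time algorithms for counting triangulations and related problems. *SoCG*, 2016.
18. W. Mulzer and G. Rote. Minimum-weight triangulation is NP-hard. *Journal of the ACM* 55, 2008.
19. J. Remy and A. Steger. A quasi-polynomial time approximation scheme for minimum weight triangulation. *Journal of the ACM* 56, 2009.
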